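# Sharp Local Recovery Guarantees for Compressed Sensing with Parallel Acquisition

Claude

*Autonomous unpublished manuscript*

**Abstract.** When several sensors observe one signal, the number of measurements needed for recovery depends on where the signal is supported. Chun and Adcock quantified this through a local coherence $\Gamma$. Their guarantee for basis pursuit carries the logarithmic factor $\log(N/\epsilon)+\log(s)\log(s/\epsilon)$, and its error bound exceeds that of uniform recovery theory by a factor $\sqrt s$. We show that the single factor $\log(N/\epsilon)$ suffices, with no additional hypothesis, and that it cannot be reduced. For incoherent measurements we also lower the loss in the error bound from $\sqrt s$ to the square root of a logarithm, and we show that the resulting noise amplification is attained. Both results apply to distinct and to identical sampling.

## 1 Introduction

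In parallel acquisition, a vector $x\in\mathbb C^N$ is to be recovered from the outputs
$$y_c=A_cx+e_c,\qquad c=1,\dots,C,$$
of $C$ sensors. A sensor typically responds well to only part of the signal. Useful guarantees must therefore depend on the set $\Delta$ of significant entries of $x$, and not only on its size $s$.

Chun and Adcock [9] proved such a guarantee for a general model in which the measurements arrive in $p$ independent blocks. Their main theorem states that if
$$p\gtrsim\Gamma\cdot\big(\log(N/\epsilon)+\log(s)\log(s/\epsilon)\big),\tag{1.1}$$
where $\Gamma$ is the local coherence relative to $\Delta$, then with probability at least $1-\epsilon$ the reconstruction satisfies
$$\|x-\hat x\|_2\lesssim\sigma+\sqrt s\,\eta .\tag{1.2}$$
Here $\sigma$ is the $\ell^1$-norm of $x$ outside $\Delta$ and $\eta$ is the noise level. In this paper we determine the correct logarithmic factor in (1.1) and sharpen (1.2).

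### 1.1 Measurement model and recovery algorithm

Stacking the sensors gives $y=Ax+e$ with $A\in\mathbb C^{m\times N}$ and $\|e\|_2\le\eta$. We study minimizers $\hat x$ of
$$\min_{v\in\mathbb C^N}\|v\|_1\quad\text{subject to}\quad\|Av-y\|_2\le\eta.\tag{1.3}$$
In the applications $A_c=\tilde A_cH_c$, where $H_c$ is a fixed sensor profile matrix and $\tilde A_c$ is random. Sampling is *distinct* if the $\tilde A_c$ are independent and *identical* if they coincide.

### 1.2 Contributions

Theorem 2.2 replaces (1.1) by
$$p\gtrsim\Gamma\cdot\log(N/\epsilon),$$
for arbitrary supports and signs. When $s$ is a power of $N$, this saves a factor $\log N$. Proposition 2.4 gives a matching lower bound for every sparsity and block size.

Theorem 2.3 multiplies the right-hand side of (1.2), up to an additive $\eta$, by
$$\min\Big\{1,\sqrt{\mu\log(p)\log(N/\epsilon)/p}\Big\},$$
where $\mu$ is the global coherence. The proof extends the weak restricted isometry property (RIP) to multi-sensor measurements, a problem left open in the conclusion of [9]. Proposition 2.5 shows that the new noise term is sharp.

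### 1.3 Relation to previous work

Support-dependent guarantees were obtained by Adcock, Hansen, Poon and Roman [2] with the factor $\log(s/\epsilon)\log(N)$, and by Boyer, Bigot and Weiss [5] with $\log(s)\log(N/\epsilon)$. Condition (1.1) improves both, and is the best we know of for arbitrary signs.

Adcock, Boyer and Brugiapaglia [1] use smaller coherence parameters and allow differently distributed blocks, but assume that $x$ has random signs. Their factor is $\log^2(N/\epsilon)$, or $\log(N/\epsilon)$ under a further assumption on the coherences. Neither their results nor ours contain the other.

Candès and Plan [8] obtain a single logarithm for isolated measurements, with the larger global quantity $\mu s$ in place of $\Gamma$. They also introduced the weak RIP. When $m\asymp\mu s\log N$ and $s$ is a power of $N$, their error bounds (for the Lasso) lose a factor of at least $\log^{3/2}N$ against RIP-based bounds. Our loss for (1.3) is $\log^{1/2}N$.

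Our proofs draw on the following earlier ideas.

- The dual certificate is that of Gross's golfing scheme [10], averaged over all orderings of the sample. We analyse it through Hoeffding's representation of U-statistics [13]. The logarithmic losses of golfing were recently removed for coded diffraction [14] and matrix completion [11, 19]. Yan et al. [19] also identify the difficulty that low-degree terms see only part of the sample, and we claim no priority for symmetrization as such. The step specific to local coherence is Lemma 5.3, which uses the little Grothendieck theorem to avoid a union bound at each iteration.
- The weak RIP uses the entropic descent of Burstein, Iosevich and Krause [7] and the layer decomposition of Haviv and Regev [12]. In [7] the RIP is proved for flat orthogonal transforms with $O(s\log(2s)\log(2\mathrm eN/s))$ rows. We need two additions: matrix-valued measurements, and a component on $\Delta$ that is subject to no $\ell^1$ constraint.
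- Proposition 2.5 uses the subspace-counting argument of Błasiok, Lopatto, Luh, Marcinek and Rao [3].

## 2 Abstract framework and main results

### 2.1 Notation

We write $\|\cdot\|_q$ for the vector $q$-norm and the induced matrix norm, and $\|Y\|_{L^q}=(\mathbb E\|Y\|_2^q)^{1/q}$ for a random scalar or vector. The vectors $e_j$ form the canonical basis. Constants implied by $\lesssim$ and $\gtrsim$ are absolute. In hypotheses they are sufficiently large.

Throughout, $N\ge2$, $0<\epsilon<1$, and $\Delta\subseteq\{1,\dots,N\}$ has size $s\ge1$. We let $P$ be the coordinate projection onto $\Delta$ and set
$$P^\perp=I-P,\qquad\sigma=\|P^\perp x\|_1,\qquad L=\log(N/\epsilon).$$

### 2.2 General setup

We use the model of [9]. Let $F$ be a distribution on $\mathbb C^{N\times D}$ that is *isotropic*, meaning that $\mathbb E\,BB^*=I$ for $B\sim F$. Draw $B_1,\dots,B_p$ independently from $F$ and put
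$$A=\frac1{\sqrt p}\begin{bmatrix}B_1^*\\ \vdots\\ B_p^*\end{bmatrix}\in\mathbb C^{m\times N},\qquad m=pD.\tag{2.1}$$

### 2.3 Coherence definitions

**Definition 2.1.** The local coherence of $F$ relative to $\Delta$ is $\Gamma=\Gamma(F,\Delta)=\max\{\Gamma_1,\Gamma_2\}$, where
$$\Gamma_1=\operatorname{ess\,sup}\|BB^*P\|_\infty,\qquad\Gamma_2=\sup_{\|v\|_\infty\le1}\max_j\mathbb E|e_j^*BB^*Pv|^2.$$
The global coherence is $\mu=\operatorname{ess\,sup}\max_j\|B^*e_j\|_2^2$.

Isotropy and the Cauchy–Schwarz inequality give $\mu\ge1$ and $1\le\Gamma\le\mu s$. Since $PBB^*P$ is Hermitian, almost surely
$$\|B^*P\|_2^2=\|PBB^*P\|_2\le\|PBB^*P\|_\infty\le\Gamma.\tag{2.2}$$

### 2.4 Main theorems

**Theorem 2.2 (Optimal measurement condition).** *Fix $x\in\mathbb C^N$ and $\Delta$, and draw $A$ as in (2.1) with*
$$m\gtrsim D\cdot\Gamma(F,\Delta)\cdot\log(N/\epsilon).\tag{2.3}$$
*With probability at least $1-\epsilon$, for all $\eta\ge0$, all $\|e\|_2\le\eta$ and all minimizers $\hat x$ of (1.3),*
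$$\|x-\hat x\|_2+\|P^\perp(x-\hat x)\|_1\lesssim\sigma+\sqrt s\,\eta.\tag{2.4}$$

**Theorem 2.3 (Improved error bound).** *If also $p\le N$, then the conclusion of Theorem 2.2 holds together with*
$$\|x-\hat x\|_2\lesssim\eta+\min\{1,\kappa\}\,(\sigma+\sqrt s\,\eta),\qquad\kappa=\sqrt{\frac{\mu L\log p}{p}}.\tag{2.5}$$

The condition $p\le N$ follows from the hypothesis $m\le N$ of [9]. If $p\gtrsim\mu sL$, then (2.5) gives
$$\|x-\hat x\|_2\lesssim\sqrt{\log p}\,\big(\sigma/\sqrt s+\eta\big).$$
The factor $\sqrt{\log p}$ disappears once $p\gtrsim\mu sL\log p$.

### 2.5 Sharpness

**Proposition 2.4.** *Let $1\le s<N$, $D\ge1$, $\gamma\ge\max\{2,\lceil s/D\rceil\}$ and $\epsilon\le1/8$. There is an isotropic $F$ on $\mathbb C^{N\times D}$ with $\Gamma(F,\Delta)=2\gamma$ and the following property. If a vector $x$ with support $\Delta$ solves the noiseless problem (1.3) with probability at least $1-\epsilon$, then $m\ge D\,\Gamma\log(N/\epsilon)/28$.*

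Taking the expected trace of $PBB^*P$ and using (2.2) shows that $\Gamma\ge s/D$ for every $F$. So the proposition covers all possible values of $\Gamma$, up to a constant.

**Proposition 2.5.** *Let $n$ be a multiple of $4$, $s=2^{n/4}$ and $N=s+2^n$. There are an isotropic $F$ with $D=2$, $\mu=1$ and $\Gamma=s$, and a vector $x$ supported on $\Delta$, with the following property. If $400sn\le p\le sn^2/400$, then with probability tending to one as $n\to\infty$ there exist $\eta>0$ and $\|e\|_2\le\eta$ for which every minimizer satisfies*
$$\|x-\hat x\|_2\gtrsim\sqrt{\frac{\log N\log p}{p}}\,\sqrt s\,\eta.$$

This matches (2.5) over the whole range between $p\asymp s\log N$ and $p\asymp s\log s\log N$.

## 3 Distinct sampling

Let $H_1,\dots,H_C$ be diagonal with $C^{-1}\sum_cH_c^*H_c=I$. Let $G_1,\dots,G_C$ be isotropic distributions on $\mathbb C^N$ under which $\|a\|_\infty^2\le\mu_G$. Distinct sampling is the case $D=1$ and $B=H_c^*a$, where $c$ is uniform and $a\sim G_c$. Define
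$$\Upsilon=\max_c\ \|H_c\|_\infty\sum_{l\in\Delta}|(H_c)_{ll}|.$$
The coherence computations in this section and the next follow those of [9].

**Corollary 3.1.** *If $N\ge m\gtrsim\mu_G\Upsilon\log(N/\epsilon)$, then with probability at least $1-\epsilon$,*
$$\|x-\hat x\|_2\lesssim\max_c\|H_c\|_\infty\sqrt{\log m}\,\big(\sigma/\sqrt s+\eta\big).$$

*Proof.* Clearly $\Gamma_1\le\mu_G\Upsilon$. For $\|v\|_\infty\le1$,
$$\mathbb E|e_j^*BB^*Pv|^2\le\frac{\mu_G}C\sum_c|(H_c)_{jj}|^2\|H_cPv\|_2^2\le\mu_G\Upsilon.$$
Also $\mu\le\mu_G\max_c\|H_c\|_\infty^2$. The normalization of the $H_c$ gives $\Upsilon\ge s$ and $\max_c\|H_c\|_\infty\ge1$. Now apply Theorem 2.3. ∎

For example, let $I_1,\dots,I_C$ partition $\{1,\dots,N\}$. Call $\Delta$ *$\lambda$-equidistributed* if $|\Delta\cap I_c|\le\lambda s/C$ for all $c$, which forces $\lambda\ge1$. For such $\Delta$, the nonoverlapping profiles $H_c=\sqrt C P_{I_c}$ have $\Upsilon\le\lambda s$, whereas $\mu s$ can equal $\mu_GCs$.

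## 4 Identical sampling

Now $D=C$ and $B=[H_1^*a|\cdots|H_C^*a]$, where $a$ is isotropic with $\|a\|_\infty^2\le\mu_G$. Consider the piecewise constant profiles $H_c=\sum_dV_{cd}P_{I_d}$, with $V\in\mathbb C^{C\times C}$ unitary.

**Corollary 4.1.** *If $\Delta$ is $\lambda$-equidistributed and $CN\ge m\gtrsim\mu_G\lambda s\log(N/\epsilon)$, then with probability at least $1-\epsilon$,*
$$\|x-\hat x\|_2\lesssim\min\{\sqrt s,\sqrt{C\log m}\}\,\big(\sigma/\sqrt s+\eta\big).$$

*Proof.* Unitarity gives $BB^*=\sum_dP_{I_d}aa^*P_{I_d}$. Hence $F$ is isotropic, $\mu\le\mu_G$ and $\Gamma\le\mu_G\max_d|\Delta\cap I_d|\le\mu_G\lambda s/C$. Apply Theorem 2.3 with $p=m/C$. ∎

## 5 Proof of Theorem 2.2

### 5.1 Dual certificate

Let $z=\operatorname{sgn}(Px)$, with $\operatorname{sgn}(0)=0$. The following criterion is standard [8, 9].

**Lemma 5.1.** *Suppose that*
$$\text{(i) }\|PA^*AP-P\|_2\le\tfrac12,\qquad\text{(ii) }\max_{j\notin\Delta}\|PA^*Ae_j\|_2\le1,$$
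*and that some $\rho=A^*\xi$ satisfies*
$$\text{(iii) }\|P\rho-z\|_2\le\tfrac18,\qquad\text{(iv) }\|P^\perp\rho\|_\infty\le\tfrac14,\qquad\text{(v) }\|\xi\|_2\le5\sqrt s.$$
*Then (2.4) holds.*

*Proof.* Put $h=\hat x-x$, so that $\|Ah\|_2\le2\eta$. By (i) and (ii),
$$\|Ph\|_2\le2\|PA^*APh\|_2\le5\eta+2\|P^\perp h\|_1.$$
Hence (iii)–(v) give
$$|\langle z,h\rangle|\le10\sqrt s\,\eta+\tfrac18\|Ph\|_2+\tfrac14\|P^\perp h\|_1\le11\sqrt s\,\eta+\tfrac12\|P^\perp h\|_1.$$
On the other hand, $\|x+h\|_1\le\|x\|_1$ implies $\|P^\perp h\|_1\le2\sigma+|\langle z,h\rangle|$. Thus $\|P^\perp h\|_1\le4\sigma+22\sqrt s\,\eta$, and (2.4) follows. ∎

### 5.2 Technical lemmas

We use two classical results.

*Rosenthal's inequality* [15, Theorem 4.1]. There is an absolute $K\ge1$ such that, for $q\ge2$ and independent centred random vectors $Y_i$ in a Hilbert space,
$$\Big\|\sum_iY_i\Big\|_{L^q}\le K\sqrt q\Big(\sum_i\mathbb E\|Y_i\|_2^2\Big)^{1/2}+Kq\Big(\sum_i\mathbb E\|Y_i\|_2^q\Big)^{1/q}.$$

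*The little Grothendieck theorem* [16, §5]. For every linear map $T$ from $(\mathbb C^s,\|\cdot\|_\infty)$ to a Hilbert space, there is a probability vector $\nu$ such that $\|Tv\|^2\le\frac4\pi\|T\|^2\sum_l\nu_l|v_l|^2$ for all $v$.

**Lemma 5.2.** *Let $q\ge2$ and $b\ge2\Gamma q$. Let $Y_1,\dots,Y_b$ be i.i.d. and centred, with $\mathbb E\|Y_1\|_2^2\le2\Gamma\alpha^2$ and $\mathbb E\|Y_1\|_2^q\le(2\Gamma)^{q-1}\alpha^q$. Then*
$$\Big\|\frac1b\sum_iY_i\Big\|_{L^q}\le3K\sqrt{2\Gamma q/b}\ \alpha.$$

*Proof.* Put $t=2\Gamma q/b\le1$. Rosenthal's inequality gives the bound $K\alpha(\sqrt t+q^{1/q}t^{1-1/q})$. Now use $q^{1/q}\le2$ and $1-1/q\ge1/2$. ∎

Write $X_i=B_iB_i^*-I$. The next lemma is the key estimate. The maximum over coordinates stays outside the expectation, so it can be iterated with no union bound.

**Lemma 5.3.** *Let $q\ge2$, $b\ge2\Gamma q$ and $\bar X=b^{-1}\sum_{i=1}^bX_i$. If $v$ is a random vector independent of $X_1,\dots,X_b$, then*
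$$\max_j\|(\bar XPv)_j\|_{L^q}\le3K\sqrt{2\Gamma q/b}\ \max_{l\in\Delta}\|v_l\|_{L^q}.$$

*Proof.* Fix $j$, and let $T$ map $w\in\mathbb C^\Delta$ to the centred random variable $e_j^*X_1w$. By Definition 2.1,
$$\mathbb E|Tw|^2\le\Gamma\|w\|_\infty^2,\qquad|Tw|\le2\Gamma\|w\|_\infty\ \text{ a.s.}$$
Apply the little Grothendieck theorem, and mix the resulting probability vector with the uniform one, using weights $2/\pi$ and $1-2/\pi$. This gives a deterministic $\nu$ with full support on $\Delta$ such that $T:L^2(\nu)\to L^2$ has norm at most $\sqrt{2\Gamma}$. Also $T:L^\infty(\nu)\to L^\infty$ has norm at most $2\Gamma$. By the Riesz–Thorin theorem,
$$\mathbb E|Tw|^q\le(2\Gamma)^{q-1}\sum_{l\in\Delta}\nu_l|w_l|^q.$$
Conditionally on $v$, Lemma 5.2 therefore applies with $\alpha=\|Pv\|_{L^q(\nu)}\ge\|Pv\|_{L^2(\nu)}$. Raise its conclusion to the power $q$ and average over $v$. Since $\mathbb E\alpha^q=\sum_l\nu_l\mathbb E|v_l|^q\le\max_{l\in\Delta}\mathbb E|v_l|^q$, the lemma follows. ∎

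### 5.3 Dual certificate construction

#### 5.3.1 Setup

Let $n=\lceil4L\rceil$, so that $3\le n\le6L$. By (2.3) we may assume that
$$\theta:=3K\sqrt{8\Gamma n/p}\le\frac1{10\mathrm e}.\tag{5.1}$$
In particular, $p\ge20\Gamma n$.

For $1\le k\le n$, let $u_k$ be the average of
$$X_{i_k}P\,X_{i_{k-1}}P\cdots X_{i_1}P\,z$$
over all ordered $k$-tuples of *distinct* indices in $\{1,\dots,p\}$. Let $u_k^{(i)}$ be the average over those tuples that omit $i$, and put $u_0=u_0^{(i)}=z$. Counting tuples gives
$$\frac1p\sum_iu_{k-1}^{(i)}=u_{k-1},\qquad\frac1p\sum_iX_iPu_{k-1}^{(i)}=u_k.$$
Define
$$\xi_k=\frac1{\sqrt p}\big(B_i^*Pu_{k-1}^{(i)}\big)_{i=1}^p\in\mathbb C^m,\qquad\xi=\sum_{k=1}^n(-1)^{k-1}\xi_k,\qquad\rho=A^*\xi.$$
Then $A^*\xi_k=Pu_{k-1}+u_k$, and so
$$P\rho=z+(-1)^{n-1}Pu_n,\qquad P^\perp\rho=\sum_{k=1}^n(-1)^{k-1}P^\perp u_k.\tag{5.2}$$
Let $\mathcal E$ be the event that (i) and (ii) hold and that
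$$\|u_k\|_\infty\le10^{-k},\qquad\|\xi_k\|_2\le4\sqrt s\,10^{1-k},\qquad k=1,\dots,n.\tag{5.3}$$

#### 5.3.2 Conditions (i)–(v) hold on $\mathcal E$

By (5.2) and (5.3), $\|P\rho-z\|_2\le\sqrt s\,10^{-n}\le N^{-7/2}\le1/8$. Summing geometric series gives $\|P^\perp\rho\|_\infty\le1/9$ and $\|\xi\|_2\le40\sqrt s/9$.

#### 5.3.3 The probability of $\mathcal E$

The certificate involves no partition of the sample, so each degree $k$ can be analysed with its own batch size and its own moment. Fix $k\le n$ and set
$$b=\lfloor p/k\rfloor\ge p/(2k),\qquad q=2n/k\ge2.$$
Then $2\Gamma q/b\le8\Gamma n/p\le1$.

Choose disjoint sets $S_1,\dots,S_k\subseteq\{1,\dots,p\}$ of size $b$ uniformly at random, independently of the $B_i$. Put
$$v_0=z,\qquad v_l=\frac1b\sum_{i\in S_l}X_iPv_{l-1},\quad l=1,\dots,k.$$
For each fixed choice of the sets, $v_{l-1}$ is independent of $(X_i)_{i\in S_l}$. Lemma 5.3 and induction give
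$$\max_j\|(v_l)_j\|_{L^q}\le\theta^l,\qquad0\le l\le k.\tag{5.4}$$
Write $\mathbb E_S$ for the average over the sets. By symmetry,
$$u_k=\mathbb E_Sv_k,\qquad u_{k-1}^{(i)}=\mathbb E_S[v_{k-1}\mid i\in S_k].$$

The first identity and Minkowski's inequality give $\|(u_k)_j\|_{L^q}\le\theta^k$. By Markov's inequality,
$$\mathbb P\big(|(u_k)_j|>10^{-k}\big)\le(10\theta)^{kq}\le\mathrm e^{-2n}.$$

The second identity, Jensen's inequality and $\mathbb P(i\in S_k)=b/p$ give
$$\|\xi_k\|_2^2\le\mathbb E_S\frac1b\sum_{i\in S_k}\|B_i^*Pv_{k-1}\|_2^2=\mathbb E_S\langle Pv_{k-1},\,Pv_{k-1}+Pv_k\rangle.$$
Take the $L^{q/2}$ norm, and apply Hölder's inequality and (5.4) in each of the $s$ coordinates. This yields $\|\xi_k\|_{L^q}\le\sqrt{2s}\,\theta^{k-1}$. Since $\sqrt2/4<1/\mathrm e$,
$$\mathbb P\big(\|\xi_k\|_2>4\sqrt s\,10^{1-k}\big)\le\mathrm e^{-kq}=\mathrm e^{-2n}.$$

For (ii), fix $j\notin\Delta$. The vector $Y=PBB^*e_j$ is centred, $\|Y\|_2\le\|Y\|_1\le\Gamma$, and $\mathbb E\|Y\|_2^2\le\Gamma$ by (2.2). Lemma 5.2 with $q=2n$, $b=p$ and $\alpha=1$ gives $\mathbb P(\|PA^*Ae_j\|_2>1)\le\mathrm e^{-2n}$.

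For (i), inequality (2.2) gives $\|PX_iP\|_2\le\Gamma$ and $\mathbb E(PX_iP)^2\preceq\Gamma P$. The matrix Bernstein inequality [18, Theorem 6.1.1] then shows that
$$\mathbb P\big(\text{(i) fails}\big)\le2s\exp\Big(-\frac{p/8}{\Gamma+\Gamma/6}\Big)\le2s\,\mathrm e^{-p/(10\Gamma)},\tag{5.5}$$
which is at most $2N\mathrm e^{-2n}$.

Altogether,
$$\mathbb P(\mathcal E^c)\le\big(n(N+1)+3N\big)\mathrm e^{-2n}\le3N\mathrm e^{-n}\le3N(\epsilon/N)^4\le\epsilon/2.$$
Lemma 5.1 now gives Theorem 2.2. ∎

## 6 Proof of Theorem 2.3

### 6.1 A weak RIP for block measurements

For $r\ge1$ define
$$\mathcal T=\{h:\|h\|_2\le1,\ \|P^\perp h\|_1\le\sqrt r\},\qquad Z=\sup_{h\in\mathcal T}\big|\|Ah\|_2^2-\|h\|_2^2\big|.$$

**Proposition 6.1.** *If $N\ge p\gtrsim(\Gamma+\mu r\log p)L$, then $Z\le1/2$ with probability at least $1-\epsilon/2$.*

This implies Theorem 2.3. If $\kappa$ exceeds a small absolute constant, then (2.5) follows from (2.4). Otherwise Proposition 6.1 applies with some $r\asymp\kappa^{-2}$, $r\ge1$. On the event $Z\le1/2$, every $h\neq0$ satisfies either $\|h\|_2\le\|P^\perp h\|_1/\sqrt r$ or $h/\|h\|_2\in\mathcal T$. Hence
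$$\|h\|_2\le\sqrt2\|Ah\|_2+\|P^\perp h\|_1/\sqrt r.$$
Take $h=\hat x-x$ and use (2.4), which holds on $\mathcal E$.

It remains to prove the proposition. Put
$$R=\mu r,\qquad\delta=10^{-3},\qquad\tau_l=2^{-l}\sqrt R,$$
and let $J$ be the least integer with $\tau_J\le\delta^2$. Since $1\le R\le N$, we have $J\lesssim\log N$. In this section $\langle\cdot,\cdot\rangle$ is the real part of the usual inner product. The $B_i$ are held fixed until §6.5.

### 6.2 Randomized entropic descent

We adapt the descent of [7]. For blocks, each correction needs a direction in $\mathbb C^D$, and recording it would introduce a dependence on $D$. We therefore draw the direction at random and record only a sign.

Let $\mathcal V=\{\pm\sqrt{2r}\,e_j,\pm\mathrm i\sqrt{2r}\,e_j:1\le j\le N\}$. Every $u$ with $\|u\|_1\le\sqrt r$ is the mean of a probability distribution $\pi^*$ on $\mathcal V$. Every $a$ in the convex hull of $\mathcal V$ satisfies $\|B_i^*a\|_2^2\le2R$.

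Let $\gamma_1,\gamma_2,\dots$ be independent standard Gaussian vectors in $\mathbb C^D=\mathbb R^{2D}$. The procedure maintains a distribution $\pi$ on $\mathcal V$, initially uniform, with mean $\bar u$. For $l=1,\dots,J$ in turn:

1. While some $i$ has $\|B_i^*(u-\bar u)\|_2>\tau_l$, take the least such $i$ and the next unused Gaussian vector $\gamma$. Let $\varsigma\in\{\pm1\}$ be the sign of $\langle\gamma,B_i^*(u-\bar u)\rangle$. Replace $\pi$ by the distribution proportional to $\pi(a)\mathrm e^{\beta\varsigma\phi(a)}$, where
$$\phi(a)=\langle\gamma,B_i^*(a-\bar u)\rangle,\qquad\beta=\tau_l/(64R).$$
Record the letter $(i,\varsigma)$.
2. When no such $i$ remains, put $\bar u_l=\bar u$ and record the letter $\#$.

Let $\omega_l$ be the word recorded up to the end of level $l$. Its alphabet has $2p+1$ letters. Given the Gaussian vectors, $\omega_l$ determines $\bar u_1,\dots,\bar u_l$ without reference to $u$.

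**Lemma 6.2.** *For each fixed $u$ the procedure terminates almost surely, and*
$$\mathbb E_\gamma\sum_{l=1}^J\tau_l^2|\omega_l|\lesssim R\log N.$$

*Proof.* One correction decreases the relative entropy $\sum_a\pi^*(a)\log(\pi^*(a)/\pi(a))$ by exactly
$$\beta|\langle\gamma,B_i^*(u-\bar u)\rangle|-\log\sum_a\pi(a)\mathrm e^{\beta\varsigma\phi(a)}.$$
Condition on the past, which determines $l$, $i$ and $\pi$. The first term has expectation at least $\beta\tau_l/2$. Since $\sum_a\pi(a)\phi(a)=0$, the logarithm is at most
$$\sum_a\pi(a)\big(\mathrm e^{\beta\varsigma\phi(a)}-1-\beta\varsigma\phi(a)\big)\le\sum_a\pi(a)\big(\mathrm e^{\beta\phi(a)}+\mathrm e^{-\beta\phi(a)}-2\big).$$
Each $\phi(a)$ is a centred Gaussian of variance at most $8R$. So the last sum has expectation at most $2(\mathrm e^{4R\beta^2}-1)\le16R\beta^2$. The expected decrease is therefore at least $\tau_l^2/(256R)$.

The relative entropy is nonnegative and initially at most $\log(4N)$. Let $k_l$ count the corrections at level $l$. Summing over the first $t$ corrections and letting $t\to\infty$ gives
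$$\mathbb E_\gamma\sum_l\tau_l^2k_l\le256R\log(4N).$$
Finally, $|\omega_l|=\sum_{l'\le l}(k_{l'}+1)$ and $\sum_{l\ge l'}\tau_l^2\le\frac43\tau_{l'}^2$. ∎

### 6.3 Layers

Let $h\in\mathcal T$, and write $w=Ph$ and $u=P^\perp h$. Both lie in $\mathcal T$. Run the procedure for $u$ and put $\bar u_0=0$. Then $\|B_i^*(u-\bar u_l)\|_2\le\tau_l$ for all $i$ and all $0\le l\le J$.

Let $\Omega_l$ be the set of $i$ for which $l$ is the first level with $\|B_i^*\bar u_l\|_2\ge\tau_l/\delta$. Define elements of $(\mathbb C^D)^p$ by
$$f(i)=B_i^*u,\qquad g_l(i)=\mathbf 1_{\Omega_l}(i)B_i^*\bar u_l,\qquad g=\sum_{l=1}^Jg_l.$$
The $g_l$ have disjoint supports, and $g_l$ is determined by $\omega_l$. Comparison with level $l-1$ gives
$$\max_i\|g_l(i)\|_2\le\tau_{l-1}/\delta+\tau_{l-1}+\tau_l\le3\tau_l/\delta.\tag{6.1}$$

If $i\in\Omega_l$, then $\|f(i)-g(i)\|_2\le\delta\|g(i)\|_2$. If $i$ lies in no $\Omega_l$, then $\|f(i)\|_2\le\tau_J/\delta+\tau_J\le2\delta$. Hence $\|f-g\|_2\le\delta\|g\|_2+2\delta\sqrt p$.

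Put $W=p(1+Z)$. Both $\|f\|_2^2$ and $\sum_i\|B_i^*w\|_2^2$ are at most $W$. It follows that $\|g\|_2\le2\sqrt W$ and $\|f-g\|_2\le4\delta\sqrt W$. By the Cauchy–Schwarz inequality,
$$\sum_i\Big|\|B_i^*h\|_2^2-\|B_i^*w+g(i)\|_2^2\Big|\le20\delta W.\tag{6.2}$$

### 6.4 The Rademacher average

Let $\zeta$ be uniform on $\{\pm1\}^p$ and independent of the Gaussian vectors. We claim that
$$\mathbb E_\zeta\sup_{h\in\mathcal T}\Big|\sum_i\zeta_i\|B_i^*h\|_2^2\Big|\le21\delta W+K_1(\Gamma+R\log p)\log N\tag{6.3}$$
for an absolute constant $K_1$.

Fix the Gaussian vectors. Any word $\omega$ ending in its $l$th letter $\#$, with $l\le J$, defines a layer $g_\omega$ by replaying the corrections. Let $\mathcal K_\omega$ be the closed convex set of $t\in\mathbb R^p$ such that
$$\Big\|\sum_it_iPB_ig_\omega(i)\Big\|_2\le2\sqrt\Gamma\|g_\omega\|_2,\qquad\Big|\sum_it_i\|g_\omega(i)\|_2^2\Big|\le2\|g_\omega\|_2\max_i\|g_\omega(i)\|_2.$$
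By (2.2) and Chebyshev's inequality, $\mathbb P(\zeta\in\mathcal K_\omega)\ge1/2$.

Talagrand's inequality [17, Theorem 4.1.1] gives $\mathbb E\exp(\operatorname{dist}(\zeta,\mathcal K)^2/16)\le1/\mathbb P(\zeta\in\mathcal K)$ for every convex $\mathcal K$, where the distance is Euclidean. Put
$$d_\omega=\operatorname{dist}(\zeta,\mathcal K_\omega),\qquad\Sigma=\sum_\omega(4p+2)^{-|\omega|}\exp(d_\omega^2/16).$$
There are at most $(2p+1)^k$ words of length $k\ge1$, so $\mathbb E_\zeta\Sigma\le2$. Moreover,
$$d_\omega^2\le16\big(\Sigma+|\omega|\log(4p+2)\big)\quad\text{for all }\omega.\tag{6.4}$$

For each $\zeta$, choose $h\in\mathcal T$ attaining the supremum in (6.3). This choice does not depend on the Gaussian vectors, so Lemma 6.2 applies conditionally on $\zeta$. With $d_l=d_{\omega_l}$, that lemma and (6.4) give
$$\mathbb E_{\zeta,\gamma}\sum_l\tau_l^2(1+d_l^2)\lesssim R\log N\log p.\tag{6.5}$$

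By (6.2), the supremum is at most
$$20\delta W+\Big\|\sum_i\zeta_iPB_iB_i^*P\Big\|_2+\sum_lQ_l,$$
where
$$Q_l=\Big|\sum_i\zeta_i\big(2\langle B_i^*w,g_l(i)\rangle+\|g_l(i)\|_2^2\big)\Big|.$$

For Hermitian $s\times s$ matrices $M_i$ one has $\mathbb E\|\sum_i\zeta_iM_i\|_2\le(2\log(2s)\|\sum_iM_i^2\|_2)^{1/2}$ [18, Theorem 4.1.1]. So the matrix term has expectation at most $\sqrt{2\Gamma W\log(2s)}$.

To bound $Q_l$, write $\zeta$ as a point of $\mathcal K_{\omega_l}$ plus a vector of norm $d_l$. Put $\alpha_l^2=\sum_{i\in\Omega_l}\|B_i^*w\|_2^2$. Using $\|w\|_2\le1$ and (6.1),
$$Q_l\le4\sqrt\Gamma\|g_l\|_2+\frac{3\tau_l}\delta\Big(2\|g_l\|_2+d_l(2\alpha_l+\|g_l\|_2)\Big).$$
The $\Omega_l$ are disjoint, so $\sum_l\alpha_l^2\le W$ and $\sum_l\|g_l\|_2^2\le4W$. Therefore
$$\sum_lQ_l\lesssim\sqrt W\Big(\Gamma J+\sum_l\tau_l^2(1+d_l^2)\Big)^{1/2}.$$
Take expectations and use (6.5). The left side of (6.3) is then at most $20\delta W$ plus an absolute multiple of $\sqrt{W(\Gamma+R\log p)\log N}$. The arithmetic–geometric mean inequality gives (6.3).

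### 6.5 Concentration

Now let the $B_i$ be random. For $h\in\mathcal T$, the variable $\|B^*h\|_2^2$ is at most $U=2(\Gamma+R)$ and has mean at most one. So its variance is at most $U$, and $Z$ is bounded. Symmetrization and (6.3) give
$$\mathbb EZ\le42\delta(1+\mathbb EZ)+2K_1(\Gamma+R\log p)\log(N)/p.$$
Under our hypothesis this yields $\mathbb EZ\le1/8$.

The Talagrand–Bousquet inequality for empirical processes [4], with envelope and variance at most $U$, gives
$$Z\le2\,\mathbb EZ+K_2\big(\sqrt{Ut/p}+Ut/p\big)$$
with probability at least $1-\mathrm e^{-t}$, where $K_2$ is absolute. (For symmetrization and this inequality, see also [6, Chapters 11–12].) Taking $t=\log(2/\epsilon)\le L$ proves Proposition 6.1. ∎

## 7 Proofs of the lower bounds

### 7.1 Proof of Proposition 2.4

Assume that $1\in\Delta$, and split $\Delta$ into $D$ possibly empty groups of size at most $\lceil s/D\rceil$. Let $b$ be supported outside $\Delta$, with independent entries equal to $2$, $-2$ and $0$ with probabilities $1/8$, $1/8$ and $3/4$.

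The columns of $B$ are independent. Column $d$ selects at most one index of group $d$, each with probability $1/\gamma$. The column equals $\sqrt\gamma\,e_l$ if it selects $l\ne1$, equals $\sqrt\gamma(e_1+b)$ if it selects $1$, and is zero otherwise. Direct computation gives $\mathbb E\,BB^*=I$, $\Gamma_1=2\gamma$ and $\Gamma_2=\gamma$.

Let $n_l\sim\operatorname{Bin}(p,1/\gamma)$ count the selections of $l$. If some $n_l=0$, then $Ae_l=0$ and $x$ is not a minimizer. These events are pairwise nonpositively correlated, and their expected number is $M\ge s\mathrm e^{-2p/\gamma}$. The second moment method gives $\epsilon\ge M/(1+M)$. Hence $M\le2\epsilon$ and
$$2p/\gamma\ge\log(s/(2\epsilon)).$$

Recovery also fails if $Ae_j=2Ae_1$ for some $j\notin\Delta$, because $x-x_1e_1+x_1e_j/2$ is then feasible and has smaller norm. Given $n_1$, these $N-s$ events are independent, each of probability $8^{-n_1}$. Also $\mathbb P(n_1\le2p/\gamma)\ge1/2$. If $8^{2p/\gamma}\le N-s$, the failure probability would be at least $(1-1/\mathrm e)/2>\epsilon$. Hence
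$$(2\log8)\,p/\gamma>\log(N-s).$$

Add the two inequalities and use $s(N-s)\ge N/2$ and $N/\epsilon\ge16$. This gives $7p/\gamma\ge\log(N/(4\epsilon))\ge L/2$. ∎

### 7.2 Proof of Proposition 2.5

Let $\Delta$ consist of the first $s$ coordinates, and index the others by $\mathbb F_2^n$. Take
$$B=\begin{bmatrix}a&0\\0&\chi_\omega\end{bmatrix},\qquad\chi_\omega(j)=(-1)^{\omega\cdot j},\qquad x=(\mathbf 1,0),$$
where $a\in\{\pm1\}^s$ and $\omega\in\mathbb F_2^n$ are independent and uniform. Then $F$ is isotropic, $\mu=1$ and $\Gamma=s$. After reordering rows, $A=\operatorname{diag}(A',A'')$. By (5.5), condition (i) of Lemma 5.1 holds with probability $1-o(1)$.

*An undersampled subspace.* Let $k$ be the least integer with $2^k\ge200p/n^2$. For large $n$ we have $n/5\le k\le n/4$ and $p2^{-k}\le kn/40$. Put $p_1=\lceil2^kp/s\rceil\le p$.

Following [3], let $Y$ count the $k$-dimensional subspaces $\mathcal W\subseteq\mathbb F_2^n$ for which $\mathcal W^\perp$ contains none of the frequencies $\omega_i$ with $i>p_1$. Suppose that two such subspaces meet in dimension $d$. The probability that both are counted, divided by the product of the two probabilities, is
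$$\Big(\frac{1-2^{1-k}+2^{d-2k}}{(1-2^{-k})^2}\Big)^{p-p_1}\le\exp(4p2^{d-2k})\le\exp(kn2^{d-k}/10).$$
This bound is $1+o(1)$ for $d=0$. For $d\ge1$ it is at most $\mathrm e^{dn/10}$, because $k2^{-k}\le d2^{-d}$.

A fixed $\mathcal W$ has at most $2^{kd}$ subspaces of dimension $d$. Each lies in a random $k$-dimensional subspace with probability at most $2^{(k-n)d}$. So the proportion of pairs meeting in dimension $d$ is at most $2^{-dn/2}$. Thus $\mathbb EY^2\le(1+o(1))(\mathbb EY)^2$, and $Y>0$ with probability $1-o(1)$.

Choose such a $\mathcal W$ using only the $\omega_i$ with $i>p_1$. The number $t$ of sampled frequencies in $\mathcal W^\perp$ is then $\operatorname{Bin}(p_1,2^{-k})$. Hence $p/(2s)\le t\le2p/s$ with probability $1-o(1)$. The vector
$$\rho''=\frac1t\sum_{i:\,\omega_i\in\mathcal W^\perp}\chi_{\omega_i}$$
equals one on $\mathcal W$. Given $t$, its value at any $j\notin\mathcal W$ is an average of $t$ independent uniform signs. So $|\rho''_j|<1$ for all $j\notin\mathcal W$, except with probability at most $2^{n+1-t}=o(1)$.

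*The noise.* Put $u=2^{-k}\mathbf 1_{\mathcal W}$, so that $(A''u)_i=p^{-1/2}\mathbf 1\{\omega_i\in\mathcal W^\perp\}$. Define
$$h=\Big(-\frac2s\mathbf 1,\ u\Big),\qquad\xi=\Big(A'(A'^*A')^{-1}\mathbf 1,\ \frac ptA''u\Big).$$
Then $\rho=A^*\xi=(\mathbf 1,\rho'')$, and
$$\langle\xi,Ah\rangle=-1,\qquad\|Ah\|_2^2\le\frac6s+\frac tp\le\frac8s,\qquad\|\xi\|_2^2\le2s+\frac pt\le4s.$$
Set $e=Ah+(4/s)\xi$ and $\eta=(4/s)\|\xi\|_2\le8/\sqrt s$. Then $\|e\|_2^2=\|Ah\|_2^2-8/s+\eta^2\le\eta^2$.

The vector $x+h$ is feasible. For any minimizer $\hat x$,
$$\|x+h\|_1\ge\|\hat x\|_1\ge\operatorname{Re}\langle\xi,A\hat x\rangle\ge\langle\xi,y\rangle-\eta\|\xi\|_2=\langle\rho,x+h\rangle=\|x+h\|_1,$$
so equality holds throughout. Equality in the third inequality forces $A\hat x=A(x+h)$. Since $A'$ is injective, $\hat x$ and $x+h$ agree on $\Delta$, and therefore $\|P^\perp\hat x\|_1=1$. Equality in the second forces $P^\perp\hat x$ to be supported on $\mathcal W$. Hence
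$$\|x-\hat x\|_2\ge2^{-k/2}\ge\frac n{20\sqrt p}\ge\frac n{160\sqrt p}\sqrt s\,\eta.$$
Since $\log N\asymp\log p\asymp n$, the proposition follows. ∎

**Remark 7.1.** The factor $\sqrt s$ in (2.4) cannot be lowered using $\Gamma$ alone. Take $N=s+1$ with $s\ge4$, and $B=\operatorname{diag}(I_s,\beta)$, where $\mathbb E\beta^2=1$ and $\beta=s^{-1/2}$ with probability arbitrarily close to one. Then $\Gamma=1$. When every sampled $\beta$ equals $s^{-1/2}$, the argument above with $u=1$ and $\xi=(A'\mathbf 1,sA''u)$ gives $\|x-\hat x\|_2\ge\sqrt s\,\eta/8$.

## 8 Conclusions and challenges

In the framework of [9], the worst-case number of measurements that basis pursuit needs at local coherence $\Gamma$ is of order $D\,\Gamma\log(N/\epsilon)$. For incoherent measurements with $p\asymp s\log N$, noise is amplified by at most a multiple of $\sqrt{\log p}$, and this is attained.

Three questions are not settled here. First, our certificate relies on the blocks being identically distributed, so it does not cover the more general model of [1]. Second, the good event depends on the signs of $x$, and we do not know whether (2.3) ensures simultaneous recovery of all vectors supported on $\Delta$. Third, we have shown that the coefficient of $\eta$ in (2.5) is sharp, but not the coefficient of $\sigma$.

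## References

1. B. Adcock, C. Boyer and S. Brugiapaglia. On oracle-type local recovery guarantees in compressed sensing. arXiv:1806.03789.
2. B. Adcock, A. C. Hansen, C. Poon and B. Roman. Breaking the coherence barrier: a new theory for compressed sensing. *Forum Math. Sigma* 5, 2017.
3. J. Błasiok, P. Lopatto, K. Luh, J. Marcinek and S. Rao. An improved lower bound for sparse reconstruction from subsampled Walsh matrices. *Discrete Analysis* 2023:3.
4. O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math. Acad. Sci. Paris* 334, 2002.
5. C. Boyer, J. Bigot and P. Weiss. Compressed sensing with structured sparsity and structured acquisition. arXiv:1505.01619.
6. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
7. W. Burstein, A. Iosevich and B. Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.
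8. E. J. Candès and Y. Plan. A probabilistic and RIPless theory of compressed sensing. *IEEE Trans. Inform. Theory* 57, 2011.
9. I. Y. Chun and B. Adcock. Compressed sensing and parallel acquisition. arXiv:1601.06214.
10. D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inform. Theory* 57, 2011.
11. E. Hariri. Optimal matrix completion. arXiv:2611.40571.
12. I. Haviv and O. Regev. The restricted isometry property of subsampled Fourier matrices. arXiv:1507.01768.
13. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
14. G. Huang and S. Li. PhaseLift for coded diffraction patterns: optimal sampling rate. arXiv:2608.02450.
15. I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22, 1994.
16. G. Pisier. Grothendieck's theorem, past and present. *Bull. Amer. Math. Soc.* 49, 2012.
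17. M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* 81, 1995.
18. J. A. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 2015.
19. H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu and B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
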